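\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\zhe}{\mathord}{mcy}{"11}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\ord}{ord}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qcyc}{\mathbb{Q}_{\mathrm{cyc}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
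\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Fr}{\mathrm{Fr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fine and signed Mordell--Weil groups]{Characteristic ideals of fine and signed Mordell--Weil groups over abelian fields and in anticyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to pseudo-isomorphism, the dual fine Mordell--Weil group of an elliptic curve $E/\QQ$ over the cyclotomic $\Zp$-extension of any abelian number field, for every prime $p$ and with no hypothesis on Tate--Shafarevich groups. The result extends to abelian varieties of $\mathrm{GL}_2$-type. At odd supersingular primes unramified in the base field we also determine the signed Mordell--Weil groups, including when $a_p(E)\neq0$. This strengthens theorems of Lei, Gambheera--Kundu and Lim. Finally, we show that Lei's structure theorem does not extend to towers of unbounded rank: for infinitely many $p$, there are dual fine Mordell--Weil groups whose characteristic ideals have non-cyclotomic factors.
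\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$ and a $\Zp$-extension $F_\infty=\bigcup_n F_n$ of a number field $F$, where $[F_n:F]=p^n$. Choose a topological generator $\gamma$ of $\Gamma=\Gal(F_\infty/F)$, and put $\Gamma_n=\Gamma^{p^n}$, $X=\gamma-1$ and $\Lambda=\Zp[[\Gamma]]=\Zp[[X]]$. Let $\Phi_n\in\Lambda$ be the $p^n$-th cyclotomic polynomial evaluated at $\gamma$. It has degree $\phi(p^n)$, and $\Phi_0=X$.

For an elliptic curve $E/F$, Lee \cite{Lee} found a pseudo-isomorphism
\begin{equation}\label{eq:Lee}
(E(F_\infty)\otimes\Qp/\Zp)^\vee\sim\Lambda^r\oplus\bigoplus_{i=1}^t\Lambda/\Phi_{b_i}.
\end{equation}
Here $r=0$ exactly when $\rank E(F_n)$ is bounded. We record the growth of the rank by
\[
e_0=\rank E(F),\qquad e_n=\frac{\rank E(F_n)-\rank E(F_{n-1})}{\phi(p^n)}\quad(n\ge1).
\]
Wuthrich's fine Mordell--Weil group $\cM(E/F_\infty)$ consists of the elements of $E(F_\infty)\otimes\Qp/\Zp$ that are locally trivial above $p$ \cite{Wut}. It is a subgroup of the fine Selmer group $\Sel_0(E/F_\infty)$, and the quotient is the fine Tate--Shafarevich group $\zhe(E/F_\infty)$. Lei \cite[Theorems A--C]{Lei} proved three results about it. If $r=0$, its dual is pseudo-isomorphic to a sum of modules $\Lambda/\Phi_n$. It satisfies a control theorem if the groups $\zhe(E/F_n)$ are finite. And for the cyclotomic $\Zp$-extension $\Qcyc/\QQ$,
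\begin{equation}\label{eq:Lei}
\Char_\Lambda\cM(E/\Qcyc)^\vee=\Big(\prod_{e_n>0}\Phi_n^{e_n-1}\Big),
\end{equation}
provided that $p$ is odd and every $\sha(E/F_n)[p^\infty]$ is finite. Greenberg had asked whether the same formula holds for the fine Selmer group \cite[Problem 0.7]{KP}.

Two recent papers extend \eqref{eq:Lei} to other abelian base fields. Gambheera and Kundu \cite{GK} treat odd primes of good reduction. They assume that all $\zhe(E/F_n)$ are finite and that $p$ does not split in $\QQ(\mu_m)$, where $m$ is the exponent of $\Gal(F/\QQ)$. Lim \cite{Lim26} needs no finiteness hypothesis at the finite layers, where he obtains bounds in general and exact values over multiquadratic fields, but he needs it to pass to $F_\infty$. He has parallel results for CM curves \cite{Lim23,Lim26}.

Our first result removes the finiteness hypothesis from the passage to $F_\infty$ when $r=0$.

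\begin{lthm}[Theorem~\ref{thm:control}]\label{A}
Let $A/F$ be an abelian variety whose rank is bounded in $F_\infty/F$. The natural map $\cM(A/F_n)\to\cM(A/F_\infty)^{\Gamma_n}$ has finite kernel and cokernel for every $n$, and is an isomorphism for all large $n$.
\end{lthm}

Now let $E$ be defined over $\QQ$, let $F/\QQ$ be abelian and let $F_\infty=F\Qcyc$. Write $\fX_n$ for the set of characters of $\Gal(F_n/\QQ)$ whose restriction to $\Gamma$ has order $p^n$. For $\chi\in\fX_n$, let $r_\chi$ be the multiplicity of $\chi$ in $E(F_n)\otimes\Qb$.

\begin{lthm}[Theorem~\ref{thm:fine}]\label{B}
For every elliptic curve $E/\QQ$, every abelian number field $F$ and every prime $p$,
\[
\cM(E/F_\infty)^\vee\sim\bigoplus_{n\ge0}(\Lambda/\Phi_n)^{s_n},\qquad s_n=\frac1{\phi(p^n)}\sum_{\chi\in\fX_n}\max(0,r_\chi-1).
\]
\end{lthm}

For $F=\QQ$ we have $r_\chi=e_n$, so \eqref{eq:Lei} holds unconditionally. Hence Greenberg's question has a positive answer if and only if $\zhe(E/\Qcyc)$ is finite. We prove Theorem~\ref{B} one character at a time, in a form that also covers abelian varieties of $\mathrm{GL}_2$-type and CM elliptic curves over abelian extensions of the CM field.

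The restrictions on $F$ in \cite{GK,Lim26} ensure that irreducible rational representations of the Galois group stay irreducible over $\Qp$. Without them, one must exclude linear relations with algebraic coefficients between $p$-adic logarithms. We do this by transcendence theory, as in Brumer's proof of Leopoldt's conjecture for abelian fields \cite{Bru}. The tool is the $p$-adic analytic subgroup theorem, which was applied in a similar way by Dogra \cite{Dog} and by Burungale, Skinner and Wan \cite{BSW}.

When $p$ is supersingular and $a_p=a_p(E)=0$, Lei defined plus and minus Mordell--Weil groups over $\Qcyc$. Assuming finiteness of $\sha$, he showed that the greatest common divisor of the characteristic ideals of their duals is the ideal occurring in a problem of Kurihara and Pollack \cite[Theorem D]{Lei}, \cite[Problem 3.2]{KP}. Gambheera and Kundu computed the two ideals separately, under hypotheses like those above; see also \cite{Ray} for signed groups of abelian varieties. Lei left open the case $a_p\ne0$, where one uses Sprung's $\sharp/\flat$ conditions \cite[Remark 6.6]{Lei}. Put
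\[
I^+=\{0,2,4,\dots\},\quad I^-=\{0\}\cup\{1,3,5,\dots\},\quad I^\sharp=\{0,1\},\quad I^\flat=\{0\}.
\]

\begin{lthm}[Theorem~\ref{thm:signed}]\label{C}
In the setting of Theorem~\ref{B}, let $p$ be an odd prime of good supersingular reduction that is unramified in $F$. Let $\bullet\in\{+,-\}$ if $a_p=0$, and $\bullet\in\{\sharp,\flat\}$ otherwise. Then
\[
\cM^\bullet(E/F_\infty)^\vee\sim\bigoplus_{n\in I^\bullet}(\Lambda/\Phi_n)^{e_n}\oplus\bigoplus_{n\notin I^\bullet}(\Lambda/\Phi_n)^{s_n}.
\]
In both cases the greatest common divisor of the two characteristic ideals is generated by $X^{e_0}\prod_{n\ge1}\Phi_n^{s_n}$.
\end{lthm}

The hypothesis that remains in Theorem~\ref{A} is $r=0$. Lei raised the question of whether Lee's theorem carries over to fine Mordell--Weil groups without it \cite[Remark 3.4]{Lei}, and Lim \cite[\S6]{Lim26} has to allow for a summand with non-cyclotomic support. We show that such summands occur. Call a finitely generated torsion $\Lambda$-module \emph{cyclotomic} if its characteristic ideal is generated by a product of polynomials $\Phi_n$. For an imaginary quadratic field $K$, let $K_\infty$ be its anticyclotomic $\Zp$-extension.

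\begin{lthm}[Theorems~\ref{thm:general} and~\ref{thm:example}]\label{D}\hfill
\begin{itemize}
\item[(a)] Let $E/\QQ$ have analytic rank one and complex multiplication by the ring of integers of $K$. Let $p\ge5$ be a good ordinary prime not dividing $|\tilde E(\FF_p)|\cdot|\sha(E/\QQ)|$. There is a cyclic extension $F/K$ of degree $1$ or $p^2$ such that $\cM(E/FK_\infty)^\vee$ is torsion and not cyclotomic.
\item[(b)] For $E:y^2=x^3+288$, $K=\QQ(\sqrt{-3})$ and $p=7$, the module $\cM(E/K_\infty)^\vee$ is torsion and not cyclotomic.
\end{itemize}
\end{lthm}

These modules are therefore not of the shape \eqref{eq:Lee} for any value of $r$. Part (a) applies to $y^2=x^3-25x$ at all but finitely many primes $p\equiv1\pmod 4$.

We do not settle the problems of Greenberg and Kurihara--Pollack themselves. Nor do we compute $s_n$ over an arbitrary number field; Remark~\ref{rk:open} explains the obstacle.

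\section{Notation}

We fix an embedding $\Qb\subset\Qb_p$ and normalize $\ord_p(p)=1$. Put $\omega_n=\gamma^{p^n}-1$ for $n\ge0$, and $\omega_{-1}=1$. For an abelian variety $A$ over a number field $L$, write $A(L_p)=\prod_{v\mid p}A(L_v)$. In a tower, $A(F_{\infty,p})$ is the union of the groups $A(F_{n,p})$.

For a module $N$, we write $N[I]$ for the submodule killed by $I$ and $N^\vee$ for the Pontryagin dual. We set $V_pN=(\varprojlim_kN[p^k])\otimes\Qp$. The functor $V_p$ is left exact.

\begin{remark}\label{rk:semisimple}
Suppose that a $\Lambda$-module $N$ is cofinitely generated over $\Zp$ and killed by some $\omega_m$. Then $N^\vee\otimes\Qp$ is the dual of the representation $V_pN$ of the finite group $\Gamma/\Gamma_m$. The irreducible representations $\Qp[X]/\Phi_n$ of this group are self-dual. Hence $N^\vee\sim\bigoplus_n(\Lambda/\Phi_n)^{t_n}$, where $\phi(p^n)t_n=\dim (V_pN)[\Phi_n]$.
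\end{remark}

\section{A control theorem for fine Mordell--Weil groups}

Let $A/F$ be an abelian variety, and let $F_\infty/F$ be any $\Zp$-extension.

\begin{defn}
For $L$ a finite extension of $F$, or $L=F_\infty$, put
\[
\cM(A/L)=\ker\big(A(L)\otimes\Qp/\Zp\to A(L_p)\otimes\Qp/\Zp\big).
\]
\end{defn}

Thus $\cM(A/F_\infty)=\varinjlim\cM(A/F_n)$. For finite $L/F$, applying $V_p$ and the $p$-adic logarithm gives
\begin{equation}\label{eq:log}
V_p\cM(A/L)=\ker\big(\log:A(L)\otimes\Qp\to\Lie(A_L)\otimes_\QQ\Qp\big).
\end{equation}

\begin{lemma}\label{lem:kernels}
For every $n$, the following maps have finite kernel:
\[
A(F_n)\otimes\Qp/\Zp\to A(F_\infty)\otimes\Qp/\Zp,\qquad A(F_{n,p})\otimes\Qp/\Zp\to A(F_{\infty,p})\otimes\Qp/\Zp.
\]
\end{lemma}
\begin{proof}
By Kummer theory and inflation--restriction, the first kernel embeds in $H^1(\Gamma_n,A(F_\infty)[p^\infty])$. This is the cokernel of $\omega_n$ on a cofinitely generated $\Zp$-module. It is finite because the kernel $A(F_n)[p^\infty]$ is finite. The same argument applies at each place of $F_n$ above $p$, since its decomposition group is trivial or isomorphic to $\Zp$.
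\end{proof}

We now prove Theorem~\ref{A}.

\begin{theorem}\label{thm:control}
Suppose that $\rank A(F_n)$ is bounded.
\begin{itemize}
\item[(a)] For all large $N$, the natural maps $A(F_N)\otimes\Qp/\Zp\to A(F_\infty)\otimes\Qp/\Zp$ and $\cM(A/F_N)\to\cM(A/F_\infty)$ are isomorphisms.
\item[(b)] For every $n$, the map $\cM(A/F_n)\to\cM(A/F_\infty)^{\Gamma_n}$ has finite kernel and cokernel.
\end{itemize}
\end{theorem}
\begin{proof}
Write $D_n=A(F_n)\otimes\Qp/\Zp$ for $n\le\infty$, and choose $n_0$ at which the rank is maximal. For $n\ge n_0$ the group $A(F_n)/A(F_{n_0})$ is torsion, so $D_{n_0}\to D_n$ is surjective. The kernels of these maps increase with $n$, and their union is finite by Lemma~\ref{lem:kernels}. So they stabilize, and $D_N=D_\infty$ for all large $N$.

For such $N$, the groups $\cM(A/F_N)$ form an increasing chain of subgroups of $D_\infty$ with union $\cM(A/F_\infty)$. Localization embeds $\cM(A/F_\infty)/\cM(A/F_N)$ in the second kernel of Lemma~\ref{lem:kernels} at level $N$. Each member of the chain thus has finite index in the union, and the chain stabilizes. This proves (a).

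For (b), take $N\ge n$ as in (a). The trace sends $\cM(A/F_N)$ to $\cM(A/F_n)$. Hence the kernel and cokernel of $\cM(A/F_n)\to\cM(A/F_N)^{\Gamma_n}$ are killed by $p^{N-n}$. They are cofinitely generated over $\Zp$, so they are finite.
\end{proof}

\section{The dual fine Mordell--Weil group over abelian extensions}

In this section $A$ is an abelian variety over a number field $k$, equipped with a unital embedding of a number field $M$ in $\mathrm{End}_k(A)\otimes\QQ$ such that
\begin{equation}\label{eq:M}
[M:\QQ]=[k:\QQ]\dim A.
\end{equation}
For $k=\QQ$ these are the abelian varieties of $\mathrm{GL}_2$-type, and the case $M=k=\QQ$ is that of elliptic curves. One may also take an elliptic curve over an imaginary quadratic field $k$ with complex multiplication by $M=k$.

We use the following case of the $p$-adic analytic subgroup theorem.

\begin{theorem}[Matev \cite{Mat}, Fuchs--Pham \cite{FP}]\label{thm:AST}
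Let $B$ be an abelian variety over $\Qb$, let $V\subset\Lie B$ be a $\Qb$-subspace, and let $Q\in B(\Qb)$ satisfy $0\ne\log Q\in V\otimes_{\Qb}\Qb_p$. Then $Q$ lies in an algebraic subgroup of $B$ whose Lie algebra is contained in $V$.
\end{theorem}

Let $L/k$ be a finite abelian extension with group $G$. A ring homomorphism $\lambda:M[G]\to\Qb$ is a pair $(\tau,\chi)$ consisting of an embedding of $M$ and a character of $G$. Let $\varepsilon_\lambda\in M[G]\otimes_\QQ\Qb$ be the corresponding idempotent, and put
\[
r_\lambda=r_{\tau,\chi}=\dim_{\Qb}\varepsilon_\lambda(A(L)\otimes\Qb).
\]
This number does not change when $L$ is enlarged.

\begin{proposition}\label{prop:mult}
The multiplicity of $\lambda$ in $V_p\cM(A/L)\otimes\Qb_p$ is $\max(0,r_\lambda-1)$.
\end{proposition}
\begin{proof}
Let $B$ be the Weil restriction of $A_L$ to $\QQ$. Then $B(\QQ)=A(L)$ and $B(\Qp)=A(L_p)$, and $M[G]$ maps to $\mathrm{End}_\QQ(B)\otimes\QQ$. By \eqref{eq:M}, the $M$-vector space $\Lie A$ has dimension one. By the normal basis theorem, $\Lie B=\Lie A\otimes_kL$ is then free of rank one over $M[G]$. So the $\lambda$-component of the map in \eqref{eq:log} goes from a space of dimension $r_\lambda$ to a line. We must show that it is non-zero if $r_\lambda>0$.

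Choose $Q\in B(\QQ)$ with $\varepsilon_\lambda Q\ne0$, and suppose that $\varepsilon_\lambda\log Q=0$. Let $C$ be the identity component of the Zariski closure of $\ZZ Q$. It is an abelian subvariety defined over $\QQ$ that contains a non-zero multiple of $Q$. As $Q$ has infinite order, $\log Q\neq0$. Theorem~\ref{thm:AST} with $V=\ker\varepsilon_\lambda$ shows that $\varepsilon_\lambda$ kills $\Lie C$.

Since $\Lie C$ is a rational subspace, it is killed by all Galois conjugates of $\varepsilon_\lambda$. It is therefore killed by their sum $\varepsilon\in M[G]$. A homomorphism of abelian varieties in characteristic zero that vanishes on the Lie algebra is zero, so $\varepsilon Q=0$ in $B(\QQ)\otimes\QQ$. This gives $\varepsilon_\lambda Q=\varepsilon_\lambda\varepsilon Q=0$, a contradiction.
\end{proof}

Theorem~\ref{B} is the case $M=k=\QQ$ of the next result.

\begin{theorem}\label{thm:fine}
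Let $F/k$ be finite, and let $F_\infty/F$ be a $\Zp$-extension with $F_\infty/k$ abelian. If $k\ne\QQ$, assume that $\rank A(F_n)$ is bounded. Then
\[
\cM(A/F_\infty)^\vee\sim\bigoplus_{n\ge0}(\Lambda/\Phi_n)^{s_n},\qquad s_n=\frac1{\phi(p^n)}\sum_{\tau,\chi}\max(0,r_{\tau,\chi}-1).
\]
Here $\tau$ runs over the embeddings of $M$, and $\chi$ over the characters of $\Gal(F_n/k)$ whose restriction to $\Gamma$ has order $p^n$.
\end{theorem}
\begin{proof}
If $k=\QQ$, then $F_\infty=F\Qcyc$, and the simple factors of $A$ are quotients of modular Jacobians by \cite{Rib,KW}. The rank is then bounded by the theorem of Kato and Rohrlich \cite[Theorem 14.4]{Kato}. In all cases, Theorem~\ref{thm:control} gives $\cM(A/F_\infty)=\cM(A/F_N)$ for large $N$. Apply Proposition~\ref{prop:mult} with $L=F_N$, followed by Remark~\ref{rk:semisimple}.
\end{proof}

\begin{remark}\label{rk:open}
For any tower of bounded rank, Theorem~\ref{thm:control} and \eqref{eq:log} reduce the computation of $s_n$ to that of the ranks of certain matrices of $p$-adic logarithms. Our hypotheses make these matrices single rows. For a general elliptic curve of rank two over a quadratic field, computing $s_0$ already requires deciding whether a $2\times2$ determinant of elliptic logarithms vanishes. This is an analogue of the four exponentials problem, and Theorem~\ref{thm:AST} does not decide it.
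\end{remark}

\section{Signed Mordell--Weil groups and proof of Theorem~\ref{C}}

Let $E$, $F$ and $p$ be as in Theorem~\ref{C}. By the Hasse bound, $a_p\neq0$ forces $p=3$ and $a_p=\pm3$. Put $G_n=\Gal(F_n/\QQ)$ and $\cR=\Lambda[G_0]$, so that $\cR/\omega_n=\Zp[G_n]$. Let $\varphi\in G_0$ be the Frobenius element at $p$.

Let $\cL_n$ be the $p$-adic completion of $E(F_{n,p})$, and let $\cL_\infty=\bigcup\cL_n$. These groups are torsion-free, because $E(F_p)[p]=0$ and $F_n/F$ is a $p$-extension. As $\cL_n=\cL_\infty^{\Gamma_n}$, the quotient $\cL_\infty/\cL_n$ is also torsion-free. Hence $\cL_n\otimes\Qp/\Zp$ is a subgroup of $\cL_\infty\otimes\Qp/\Zp$. The logarithm shows that $\cL_n\otimes\Qp\cong\Qp[G_n]$.

We use the local points of Kobayashi \cite{Kob} and Sprung \cite{Spr}, in the form given by Kataoka \cite{Kat} for abelian fields unramified at $p$. Taking their traces from $F(\mu_{p^{n+1}})$ to $F_n$ gives $d\in\cL_0$ and $c_n\in\cL_n$ such that, for $n\ge1$,
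\begin{gather}
\cL_0=\cR d,\qquad \cL_n=\cR c_n+\cL_{n-1},\label{eq:gen}\\
c_0=(a_p-\varphi-\varphi^{-1})d,\quad \Tr c_1=a_pc_0-(p-1)d,\quad \Tr c_{n+1}=a_pc_n-c_{n-1}.\label{eq:trace}
\end{gather}
Here $\Tr$ is the trace to the preceding layer.

The Pontryagin dual of $\cL_\infty\otimes\Qp/\Zp$ is $\Hom(\cL_\infty,\Zp)$. For $z$ in this dual, put
\[
\Theta_n(z)=\sum_{\sigma\in G_n}z(\sigma c_n)\sigma\in\cR/\omega_n.
\]
Let $(u_n)$ and $(v_n)$ be the solutions in $\Lambda$ of
\begin{equation}\label{eq:rec}
x_{n+1}=a_px_n-\Phi_nx_{n-1}\qquad(n\ge1)
\end{equation}
with $(u_0,u_1)=(0,1)$ and $(v_0,v_1)=(1,0)$. By Sprung's construction \cite[\S5]{Spr} (see also \cite{Kat}), there is a unique pair $(\Col^\sharp z,\Col^\flat z)\in\cR^2$ such that
\[
\Theta_n(z)\equiv u_n\Col^\sharp z+v_n\Col^\flat z\pmod{\omega_n}\qquad\text{for all }n\ge0.
\]
Up to sign, these $\cR$-linear maps are the $\sharp/\flat$ Coleman maps.

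\begin{defn}
We define subgroups $\cE^\bullet$ of $\cL_\infty\otimes\Qp/\Zp$ as follows.
\begin{itemize}
\item If $a_p=0$, let $\cL_n^\pm=\cL_n\cap\bigoplus_{m\in I^\pm}(\cL_n\otimes\Qp)[\Phi_m]$, let $\cL_\infty^\pm=\bigcup\cL_n^\pm$, and put $\cE^\pm=\cL_\infty^\pm\otimes\Qp/\Zp$.
\item If $a_p\ne0$, let $\cE^\sharp$ and $\cE^\flat$ be the annihilators of $\ker\Col^\sharp$ and $\ker\Col^\flat$.
\end{itemize}
The signed Mordell--Weil group $\cM^\bullet(E/F_\infty)$ is the preimage of $\cE^\bullet$ in $E(F_\infty)\otimes\Qp/\Zp$.
\end{defn}

For $m<n$, the trace to $\cL_{m+1}$ of a point of $\cL_n$ lies in $\cL_m$ exactly when its $\Phi_{m+1}$-component vanishes. So the $\cL_n^\pm$ are Kobayashi's subgroups, and for $F=\QQ$ we recover the groups $\cM^\pm$ of \cite{Lei}.

The case $a_p\ne0$ requires two lemmas.

\begin{lemma}\label{lem:image}
The image of $(\Col^\sharp,\Col^\flat)$ contains $X\cR^2$.
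\end{lemma}
\begin{proof}
Given $(x^\sharp,x^\flat)\in X\cR^2$, put $x_n=u_nx^\sharp+v_nx^\flat$. We construct $z$ with $\Theta_n(z)\equiv x_n$ layer by layer, starting with $z=0$ on $\cL_0$.

Suppose that $z$ has been defined on $\cL_{n-1}$. By \eqref{eq:gen}, the element $c_n$ gives a surjection $\cR/\Phi_n\to\cL_n/\cL_{n-1}$. It is an isomorphism by comparison of $\Zp$-ranks. Thus the relations among the $\sigma c_n$ modulo $\cL_{n-1}$ are generated by the trace relations. We may therefore extend $z$ to $\cL_n$ with any prescribed value of $\Theta_n(z)$ whose image in $\Zp[G_{n-1}]$ is $\sum_{\sigma\in G_{n-1}} z(\sigma\Tr c_n)\sigma$. By \eqref{eq:trace}, this sum is $0$ for $n=1$ and $a_px_{n-1}-\Phi_{n-1}x_{n-2}$ for $n\ge2$. In both cases $x_n$ is an admissible value.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Suppose that $a_p\ne0$, and let $\chi\in\fX_n$. Then $\chi(u_n)\ne0$ if $n\ge1$, and $\chi(v_n)\neq0$ if $n\ge2$.
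\end{lemma}
\begin{proof}
For $1\le m<n$ we have $\delta_m:=\ord_p\chi(\Phi_m)=p^{m-n}$. Take $x_m=\chi(u_m)$ and $j=0$, or $x_m=\chi(v_m)$ and $j=1$. Then $x_j=0$ and $x_{j+1}\ne0$, since $u_1=1$ and $v_2=-\Phi_1$.

We show by induction that $t_m=\ord_p(x_{m+1}/x_m)$ equals $1$ or $\delta_m-1$ for $j<m<n$; this implies $x_n\neq0$. First, $t_{j+1}=\ord_p a_p=1$. For larger $m$, the relation \eqref{eq:rec} expresses $x_{m+1}/x_m$ as a difference of terms of valuations $1$ and $\delta_m-t_{m-1}$. If $t_{m-1}=1$, this gives $t_m=\delta_m-1$. If $t_{m-1}=\delta_{m-1}-1$, the second valuation exceeds $1$, and so $t_m=1$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $V_N^\bullet=V_p\big(\cE^\bullet\cap(\cL_N\otimes\Qp/\Zp)\big)\subset\cL_N\otimes\Qp$, where $N\geq1$. Then
\[
V_N^\bullet=\bigoplus_{n\in I^\bullet}(\cL_N\otimes\Qp)[\Phi_n].
\]
\end{proposition}
\begin{proof}
Suppose that $a_p=0$. By \eqref{eq:trace} and induction, $c_n$ lies in $\cL_n^+$ for even $n$ and in $\cL_n^-$ for odd $n$. Hence $\cL_n=\cL_n^++\cL_n^-$ for $n\le\infty$, by \eqref{eq:gen}. Also $\cL_n^+\cap\cL_n^-=\cL_0$. So the map $\cL_N/\cL_N^\pm\to\cL_\infty/\cL_\infty^\pm$ is the inclusion $\cL_N^\mp/\cL_0\subset\cL_\infty^\mp/\cL_0$. Its cokernel is torsion-free, so it stays injective after tensoring with $\Qp/\Zp$. This gives $\cE^\pm\cap(\cL_N\otimes\Qp/\Zp)=\cL_N^\pm\otimes\Qp/\Zp$, as required.

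Suppose that $a_p\ne0$. Then $V_N^\bullet$ is the subspace of $\cL_N\otimes\Qp$ killed by every $z\in\ker\Col^\bullet$. If $\Col^\flat z=0$, then $\Theta_0(z)=0$ and $z$ kills $\cR c_0$. If $\Col^\sharp z=0$, then $\Theta_1(z)=0$ and $z$ kills $\cR c_1$. As $p=3$ and $a_p=\pm3$, we have
\[
c_0=(a_p-\varphi-\varphi^{-1})d,\qquad\Tr c_1=\big(7-a_p(\varphi+\varphi^{-1})\big)d.
\]
Both coefficients are invertible in $\QQ[G_0]$, because $|\zeta+\zeta^{-1}|\le2$ for every complex root of unity $\zeta$. Hence $\cR c_0$ spans $\cL_0\otimes\Qp$ and $\cR c_1$ spans $\cL_1\otimes\Qp$. This proves the inclusion $\supset$.

For the converse, note that $V_N^\bullet$ is a subrepresentation of the multiplicity-free representation $\cL_N\otimes\Qp$. Let $n\le N$ with $n\notin I^\bullet$, and let $\chi\in\fX_n$. It suffices to find $z\in\ker\Col^\bullet$ that does not kill the $\chi^{-1}$-eigenvector $\sum_{\sigma\in G_n}\chi(\sigma)\sigma c_n$. The value of $z$ on this vector is $\chi(\Theta_n(z))$. By Lemma~\ref{lem:image} we may choose $z$ with Coleman image $(0,X)$ if $\bullet=\sharp$, and $(X,0)$ if $\bullet=\flat$. The value is then $\chi(Xv_n)$ or $\chi(Xu_n)$ respectively, and is non-zero by Lemma~\ref{lem:nonzero}.
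\end{proof}

\begin{theorem}\label{thm:signed}
We have $\cM^\bullet(E/F_\infty)^\vee\sim\bigoplus_n(\Lambda/\Phi_n)^{r_n^\bullet}$, where $r_n^\bullet=e_n$ for $n\in I^\bullet$ and $r_n^\bullet=s_n$ otherwise.
\end{theorem}
\begin{proof}
Take $N\ge1$ as in Theorem~\ref{thm:control}(a). Then $V_p\cM^\bullet(E/F_\infty)$ is the preimage of $V_N^\bullet$ in $E(F_N)\otimes\Qp$. By Proposition~\ref{prop:local}, its $\Phi_n$-component is $(E(F_N)\otimes\Qp)[\Phi_n]$ if $n\in I^\bullet$, and $(V_p\cM(E/F_N))[\Phi_n]$ otherwise. These have dimensions $\phi(p^n)e_n$ and $\phi(p^n)s_n$, so Remark~\ref{rk:semisimple} applies.
\end{proof}

Since $s_n\le e_n$ and $I^+\cap I^-=I^\sharp\cap I^\flat=\{0\}$, the formula for the greatest common divisor in Theorem~\ref{C} follows.

\section{Proof of Theorem~\ref{D}}

Let $E/\QQ$ have complex multiplication by the ring of integers $\cO$ of $K$, which then has class number one. Let $p\ge5$ be a good ordinary prime with $p\nmid|\tilde E(\FF_p)|$. Then $p\cO=\fp\bar\fp$ and $E(\Qp)[p]=0$.

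Let $F$ be a $p$-extension of $K$ inside a ring class field of conductor prime to $p$, and let $F_\infty=FK_\infty$. Put $\Delta=\Gal(F/K)$. In this section $\cR$ denotes the local ring $\Lambda[\Delta]=\Zp[[\Gal(F_\infty/K)]]$, and $\fm$ its maximal ideal.

Write $D_\fp$ and $\cM_\fp(F_\infty)$ for the $\fp$-primary parts of $E(F_\infty)\otimes\Qp/\Zp$ and $\cM(E/F_\infty)$. Complex conjugation exchanges the $\fp$- and $\bar\fp$-primary parts and inverts $\Gamma$. It is therefore enough to show that $\cM_\fp(F_\infty)^\vee$ is torsion and not cyclotomic.

Let $W=E[\fp^\infty]$, and let $\WW=\Hom_{\mathrm{cts}}(\cR,W)$ be the coinduced Galois module. Then $H^1(K,\WW)=H^1(F_\infty,W)$ and $\WW[\fm]=E[\fp]$. The $\fp$-primary part of $E(F_{n,v})\otimes\Qp/\Zp$ vanishes for $v\nmid\fp$. Hence, via the Kummer map,
\begin{equation}\label{eq:Mp}
\cM_\fp(F_\infty)=\ker\big(D_\fp\to H^1(K_\fp,\WW)\big).
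\end{equation}

\begin{lemma}\label{lem:localCM}
For $v\mid p$ and any ideal $I\subset\cR$, we have $H^1(K_v,\WW[I])=H^1(K_v,\WW)[I]$. The $\cR$-module $H^1(K_\fp,\WW)^\vee$ is cyclic.
\end{lemma}
\begin{proof}
The Galois group of $K_v$ acts on $\WW$ through a character with values in $\cR^\times$. This character is non-trivial modulo $\fm$, since $E(\Qp)[p]=0$. So $H^0(K_v,-)$ vanishes on all $\cR$-subquotients of powers of $\WW$, and $H^1(K_v,-)$ is left exact on them. Apply this to the sequence $0\to\WW[I]\to\WW\to\WW^a$ given by generators of $I$.

By local duality and the Euler characteristic formula, $H^1(K_\fp,E[\fp])$ has dimension one. The second assertion follows from the case $I=\fm$ and Nakayama's lemma.
\end{proof}

\subsection{Curves of analytic rank one}

Assume the hypotheses of Theorem~\ref{D}(a). By \cite{GZ,Kol}, the group $E(\QQ)$ has rank one and $\sha(E/\QQ)$ is finite. Let $P$ generate $E(\QQ)$ modulo torsion. Its Kummer class spans $\Sel_p(E/\QQ)$. Complex conjugation exchanges the summands of $\Sel_p(E/K)=\Sel_\fp(E/K)\oplus\Sel_{\bar\fp}(E/K)$. So these summands are lines, spanned by the components $\kappa$ and $\bar\kappa$ of the class of $P$.

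We choose an auxiliary prime in the manner of Kolyvagin. The actions on $E[\fp^\infty]$ and $E[\bar\fp^\infty]$ give an isomorphism $(\rho,\bar\rho):\Gal(K(E[p^\infty])/K)\to(\Zp^\times)^2$. The product $\rho\bar\rho$ is the cyclotomic character, and the pro-$p$ part of $\rho/\bar\rho$ cuts out $K_\infty$. Fix $m\ge2$. The class $\kappa$ remains non-zero over $K(E[p^m])$, because the Galois group of this field over $K$ is abelian and acts non-trivially on $E[\fp]$. By Chebotarev's theorem there is a split prime $\ell\cO=\fl\bar\fl$ of good reduction, with $\ell\neq p$, such that
\[
\rho(\Fr_\fl)\equiv\bar\rho(\Fr_\fl)^{-1}\equiv1+p\pmod{p^m},\qquad\kappa|_{K_\fl}\ne0.
\]
Then $\ell\equiv1\pmod{p^m}$, and $\fl$ is inert in $K_\infty$. We let $F$ be the subfield of degree $p^m$ over $K$ of the ring class field of conductor $\ell$. It is cyclic over $K$ and totally ramified at $\fl$.

\begin{lemma}\label{lem:rank}
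The $\Lambda$-rank of $D_\fp^\vee$ is at least $|\Delta|$.
\end{lemma}
\begin{proof}
Let $\psi$ be the Hecke character of $E$, and let $\theta$ be a finite order character of $\Gal(F_\infty/K)$. At a place that is not split over $\QQ$, the local component of $\theta$ is trivial. A pair of split places $v,\bar v$ contributes $\psi_v\theta_v(-1)=\psi_v(-1)$ to the root number of $\psi\theta$, as $\theta$ has odd order. So $\psi\theta$ has the same root number as $\psi$, namely $-1$.

Rohrlich's theorem \cite{Roh} says that, among anticyclotomic twists unramified outside a fixed finite set, all but finitely many of those with root number $-1$ have a simple zero at $s=1$. For such $\theta$, the Gross--Zagier theorem \cite{GZ}, applied to the newform attached to $\psi\theta$, shows that $\theta$ and its conjugates occur in $E(F_\infty)\otimes_\cO\mathbb C$. Thus $\rank_\cO E(F_n)\ge|\Delta|p^n-O(1)$. The assertion now follows from Lemma~\ref{lem:kernels}.
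\end{proof}

Let $G_S$ be the Galois group of the maximal extension of $K$ unramified outside $p\ell$ and the bad primes of $E/K$. Fix a decomposition group $G_\fl\subset G_S$ at $\fl$.

\begin{defn}
Let $U$ be an $\cR$-submodule of $\WW$.
\begin{itemize}
\item $\cS(U)$ is the group of classes in $H^1(G_S,U)$ that are trivial at $\fl$ and $\bar\fp$.
\item $Z(U)$ is the group of continuous \emph{cocycles} $G_S\to U$ that vanish identically on $G_\fl$ and whose class is trivial at $\bar\fp$.
\item $Z_0(U)\subset Z(U)$ consists of the cocycles whose class is also trivial at $\fp$.
\end{itemize}
\end{defn}

Lemma~\ref{lem:localCM} gives $Z(\WW[I])=Z(\WW)[I]$, and likewise for $Z_0$. As $U^{G_S}=0$, taking coboundaries gives an exact sequence
\begin{equation}\label{eq:Z}
0\to U^{G_\fl}\to Z(U)\to\cS(U)\to0.
\end{equation}
There is one prime of $F_\infty$ above $\fl$, and all of $W$ is rational over the corresponding local field. By Shapiro's lemma, $\WW^{G_\fl}\cong W$. The inertia group $\Delta$ acts trivially on this module. The element $\gamma$ acts on its dual by a scalar $u$, and our choice of $\fl$ gives
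\begin{equation}\label{eq:u}
\ord_p(u-1)=1.
\end{equation}

\begin{proposition}\label{prop:f}
There are an element $f\in\cR$, with image $f_0\in\Lambda$ under augmentation, and exact sequences
\[
0\to\cM_\fp(F_\infty)^\vee\to\cR/f\to W^\vee\to0,\qquad 0\to\cM_\fp(K_\infty)^\vee\to\Lambda/f_0\to W^\vee\to0.
\]
\end{proposition}
\begin{proof}
We first show that $\cS(E[\fp])=0$. The Kummer condition in $H^1(K_v,E[\fp])$ is the whole group for $v=\fp$. At a bad prime $v$ the reduction is additive, so $E(K_v)[p]=0$ and $H^1(K_v,E[\fp])=0$. Hence a class $c\in\cS(E[\fp])$ satisfies the Kummer condition at every place other than $\bar\fl$. By global reciprocity, $c$ is orthogonal to $\bar\kappa$ at $\bar\fl$. By conjugation, $\bar\kappa$ is non-zero at $\bar\fl$, so it spans the local Kummer condition for $E[\bar\fp]$. Local duality now shows that $c\in\Sel_\fp(E/K)=\FF_p\kappa$. As $c$ is trivial at $\fl$, it is zero.

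By \eqref{eq:Z}, the group $Z(\WW)[\fm]=Z(E[\fp])$ has order $p$. Thus $Z(\WW)^\vee$ is a cyclic $\cR$-module. It contains $\cS(\WW)^\vee$, which surjects onto $D_\fp^\vee$ because $D_\fp\subset\cS(\WW)$. Since $\cR$ is $\Lambda$-free of rank $|\Delta|$, Lemma~\ref{lem:rank} forces $Z(\WW)^\vee\cong\cR$. Then $\cS(\WW)^\vee$ is $\Lambda$-torsion-free of rank $|\Delta|$, and the same lemma gives $\cS(\WW)=D_\fp$.

Since $H^1(K_\fp,\WW)^\vee$ is cyclic, we have $Z_0(\WW)^\vee\cong\cR/f$ for some $f$. By \eqref{eq:Mp} and \eqref{eq:Z}, the quotient of $Z_0(\WW)$ by $W$ is $\cM_\fp(F_\infty)$. Dualizing gives the first sequence.

Both Lemma~\ref{lem:rank} and this argument apply with $K$ in place of $F$ and the same prime $\ell$. This replaces $\WW$ by $\WW^\Delta$. As $Z_0(\WW^\Delta)=Z_0(\WW)^\Delta$ has dual $\Lambda/f_0$, we obtain the second sequence.
\end{proof}

The next lemma lets us pass from the eigenvalue $u$, which belongs to the trivial character of $\Delta$, to the other characters.

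\begin{lemma}\label{lem:unit}
Let $\eta\in\Zp[\Delta]$ have augmentation $u$ satisfying \eqref{eq:u}. There is at most one $j\in\{1,\dots,m\}$ such that $\theta(\eta)$ is a root of unity for some character $\theta$ of $\Delta$ of order $p^j$.
\end{lemma}
\begin{proof}
Suppose that $\theta_i(\eta)$ and $\theta_j(\eta)$ are roots of unity, where $\theta_i,\theta_j$ have orders $p^i,p^j$ and $1\le i<j$. Both values are principal units, so they have $p$-power order. After multiplying $\eta$ by an element of $\Delta$, we may assume that $\theta_j(\eta)=1$.

Write $\eta=1+g(\delta)$, where $\delta$ generates $\Delta$ and $g\in\Zp[T]$. Then $g$ is divisible by the $p^j$-th cyclotomic polynomial, whose value at $\theta_i(\delta)$ is $p$. Hence $\theta_i(\eta)\equiv1\pmod p$, which forces $\theta_i(\eta)=1$. So $g$ is also divisible by the $p^i$-th cyclotomic polynomial. It follows that $p^2$ divides $g(1)=u-1$, contrary to \eqref{eq:u}.
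\end{proof}

Theorem~\ref{D}(a) is the case $m=2$ of the following.

\begin{theorem}\label{thm:general}
The module $\cM_\fp(K_\infty)^\vee$ is torsion. If it is cyclotomic, then $\cM_\fp(F_\infty)^\vee$ is torsion, and its characteristic polynomial has at least $p^{m-1}-1$ roots, counted with multiplicity, that are not roots of any $\Phi_n$.
\end{theorem}
\begin{proof}
We have $\sha(E/K)[p]=0$ and $\rank_\cO E(K)=1$. So $\Sel_0(E/K)=\cM(E/K)$, and this group is finite by Proposition~\ref{prop:mult}. The map $\Sel_0(E/K)\to\Sel_0(E/K_\infty)^\Gamma$ has finite cokernel by \cite[Theorem 3.3]{Lim20}. The first assertion follows.

Suppose that $\cM_\fp(K_\infty)^\vee$ is cyclotomic. By Proposition~\ref{prop:f}, $f_0$ is a unit times $\gamma-u$ times a product of polynomials $\Phi_n$. In particular $p\nmid f_0$. By Weierstrass preparation, $\cR/f$ is a free $\Zp[\Delta]$-module of finite rank, so $\cM_\fp(F_\infty)^\vee$ is torsion.

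Let $\eta\in\Zp[\Delta]$ be the determinant of $\gamma$ on $\cR/f$. Its augmentation is the determinant of $\gamma$ on $\Lambda/f_0$. This equals $u$, because $\gamma$ has determinant $1$ on every $\Lambda/\Phi_n$. For a character $\theta\ne1$ of $\Delta$, the modules $\cR/f$ and $\cM_\fp(F_\infty)^\vee$ have the same $\theta$-component over $\Qb_p$, and $\theta(\eta)$ is the product of the eigenvalues of $\gamma$ on it. By Lemma~\ref{lem:unit}, this product is not a root of unity for at least $p^m-1-\phi(p^m)=p^{m-1}-1$ such characters. Each of them contributes an eigenvalue that is not a root of unity.
\end{proof}

\subsection{An example over the CM field}

Now take $E:y^2=x^3+288$, $F=K=\QQ(\sqrt{-3})$, $p=7$ and $P=(1,17)$. We have $|\tilde E(\FF_7)|=12$, so the assumptions made at the start of this section hold.

\begin{lemma}\label{lem:P}
The point $P$ lies in $7E(\QQ_7)$ but not in $\fp E(K)$.
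\end{lemma}
\begin{proof}
We have $x(2P)=-7^2\cdot47/34^2$. Hence $2P$ is congruent modulo $49$ to a point with $x=0$, which has order $3$. So $6P\in\hat E(49\ZZ_7)=7\hat E(7\ZZ_7)$, giving the first assertion.

Modulo $41$ the curve is $y^2=x^3+1$, which has $42$ points. The value $x(2P)\equiv-6$ is not a root of the $3$-division polynomial $3x(x^3+4)$. Thus $6P\not\equiv O$, and $P\notin7E(\QQ)$. Taking traces shows that $P\notin7E(K)$. As $P$ is fixed by complex conjugation, $P\notin\fp E(K)$.
\end{proof}

We next relate $P$ to a Heegner point. On a curve $y^2=x^3+b$, the function $t=x^3/b$ is the quotient map by the automorphism group $\mu_6$. Let $K[c]$ denote the ring class field of conductor $c$.

\begin{lemma}\label{lem:R}
There is a point $R\in E(K[12])$ such that $\Tr_{K[12]/K}R=P$ and $-1728\,t(2\sqrt{-3}\,R)=j(\sqrt{-108})$.
\end{lemma}
\begin{proof}
Multiplication by $2$ and by $\sqrt{-3}$ act on $t$ through the commuting maps
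\[
h_2(t)=\frac{t(t-8)^3}{64(t+1)^3},\qquad h_3(t)=-\frac{(t+4)^3}{27t^2}.
\]
Put $J=-1728\,h_3\circ h_2$. The function $-1728h_3(t)=(64t+256)^3/(64t)^2$ is the classical $j$-map of $X_0(2)$, on which the Fricke involution is $t\mapsto1/t$. Since $h_2(-8/t)=1/h_2(t)$, the numbers $J(t)$ and $J(-8/t)$ are $j$-invariants of $2$-isogenous curves.

Let $\beta=\sqrt[3]2$, $t_1=2(1+\beta+\beta^2)$ and $t_2=1+2\beta+\sqrt3(1+\beta^2)$. Using $h_3(-8/t)=-(t-2)^3/(27t)$, one finds
\[
h_3(-8/t_1)=-\tfrac89,\qquad h_3(-8/t_2)=h_3(t_1)=-\tfrac29(1-\beta+3\beta^2).
\]
The first identity gives $J(-8/t_1)=-12288000$, the singular modulus of conductor $3$ for $K$. As $2$ is inert in $K$, the singular modulus $J(t_1)=J(-8/t_2)$ has conductor $6$. So $J(t_2)$ has conductor $3$ or $12$. In the real embedding with $\sqrt3<0$ we have $-1<t_2<0$, whence $J(t_2)>0$. The conductor is therefore $12$, and comparing degrees gives $K[12]=K(\beta,\sqrt3)$.

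The point
\[
R=\big(2(2+\beta-\beta^2)+2\sqrt3(\beta+\beta^2),\ 12(1+\beta)+4\sqrt3(2\beta^2+\beta-1)\big)
\]
lies on $E$ and has $t(R)=t_2$. The line through $R$ and its conjugate over $K(\beta)$ has slope $4-\beta^2$. It meets $E$ again at $R'=(8-2\beta-4\beta^2,\,36-12\beta^2)$. The three conjugates of $R'$ and the point $P$ are the four zeros of the function $5y-x^2-84$. Hence $\Tr_{K[12]/K}R=-\Tr_{K(\beta)/K}R'=P$.

Finally, all singular moduli of conductor $12$ are conjugate over $K$. Replacing $R$ by a conjugate, we may assume that $J(t(R))=j(\sqrt{-108})$.
\end{proof}

Let $K_n$ be the $n$-th layer of $K_\infty$, and let $N_n=E(K_n)\otimes_\cO\cO_\fp$. This is a free $\ZZ_7$-module, since $E(K_n)[7]=0$.

\begin{proposition}\label{prop:Heegner}
There are trace-compatible elements $z_n\in N_n$ such that $z_0$ is a unit multiple of $P$, and each $\omega_{n-1}z_n$ is a unit multiple of the image of a point of $E(K_n)$.
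\end{proposition}
\begin{proof}
Let $g=q\prod_{n\geq1}(1-q^{6n})^4=q-4q^7+\cdots$ be the newform of the genus one curve $X_0(36)$, and let $E_4,E_6$ be the normalized Eisenstein series. The functions $E_4(6\tau)/g^2$ and $E_6(6\tau)/g^3$ define a morphism $\pi$ over $\QQ$ from $X_0(36)$ to $C:y^2=x^3-1728$. It sends the cusps to $O$ and satisfies $-1728\,t(\pi(\tau))=j(6\tau)$.

Let $x_k\in X_0(36)$ be the CM point $\tau=7^k\sqrt{-3}$. It is defined over $H_k=K[72\cdot7^k]$. We have $[H_0:K]=36$ and $[H_{k+1}:H_0]=6\cdot7^k$. The distribution relations for CM points \cite[\S6]{CV} read
\[
T_7x_0=\Tr_{H_1/H_0}x_1+\Fr_\fp x_0+\Fr_{\bar\fp}x_0,\qquad T_7x_k=\Tr_{H_{k+1}/H_k}x_{k+1}+x_{k-1}\quad(k\ge1).
\]

By Lemma~\ref{lem:R}, there is an isomorphism $\iota:C\to E$, $(x,y)\mapsto(\xi^2x,\xi^3y)$, with $\xi^6=-1/6$ and $\iota\pi(x_0)=2\sqrt{-3}\,R$. The coordinates of $\pi(x_0)$ are non-zero, so $\xi\in H_0$. As $-1/6\equiv1\pmod7$, both $\Fr_\fp$ and $\Fr_{\bar\fp}$ fix $\xi$. Hence the points $y_k=\iota\pi(x_k)\in E(H_k)$ satisfy the same relations with $T_7$ replaced by $-4$. Moreover $Y:=\Tr_{H_0/K}y_0=12\sqrt{-3}\,P$.

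Put $w_n=\Tr_{H_{n+1}/K_n}y_{n+1}$ for $n\ge0$, and $w_{-1}=6Y$. Then
\[
w_0=-6Y,\qquad\Tr_{K_{n+1}/K_n}w_{n+1}=-4w_n-w_{n-1}\quad(n\ge0).
\]
We regularize these points as in \cite{PR}. Let $\alpha\equiv3\pmod7$ be the unit root of $T^2+4T+7$. The elements $z_n=\alpha^{-n}(w_n-\alpha^{-1}w_{n-1})\in N_n$ are trace-compatible. We have $z_0=-6(1+\alpha^{-1})Y$, which is a unit multiple of $P$. For $n\ge1$ we have $\omega_{n-1}z_n=\alpha^{-n}\omega_{n-1}w_n$.
\end{proof}

We can now finish the proof of Theorem~\ref{D}(b).

\begin{theorem}\label{thm:example}
The module $\cM_\fp(K_\infty)^\vee$ is torsion. It has a quotient $\Lambda/h$, where $h$ is a non-unit divisible by no $\Phi_n$.
\end{theorem}
\begin{proof}
Consider the map $\FF_7[\Gamma/\Gamma_n]\to N_n/7N_n$ sending $1$ to $z_n$. It sends the norm element to $z_0$. This is non-zero by Lemma~\ref{lem:P}, since $N_0=N_n^\Gamma$ is saturated in $N_n$. Every non-zero ideal of $\FF_7[\Gamma/\Gamma_n]$ contains the norm element, so the map is injective. Thus $\Lambda z_n\cong\Lambda/\omega_n$, and $\Lambda z_n$ is saturated in $N_n$. It follows that
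\[
\cH=\varinjlim_n\Lambda z_n\otimes\QQ_7/\ZZ_7
\]
is a submodule of $D_\fp$ with $\cH^\vee\cong\Lambda$. By \eqref{eq:Mp} and Lemma~\ref{lem:localCM}, the dual of $\cH\cap\cM_\fp(K_\infty)$ is $\Lambda/h$ for some $h$. By Lemma~\ref{lem:P}, this intersection contains the non-zero element $z_0\otimes7^{-1}$. So $h$ is not a unit.

Suppose that $\Phi_n$ divides $h$. Then $\cM_\fp(K_\infty)$ contains $\cH[\Phi_n]$, and in particular $\omega_{n-1}z_n\otimes\QQ_7/\ZZ_7$. By Lemma~\ref{lem:kernels}, the logarithm of $\omega_{n-1}z_n$ at the prime above $\fp$ vanishes. But $\omega_{n-1}z_n$ is a unit multiple of the image of a point of $E(K_n)$, and a point with zero logarithm is torsion. So $\omega_{n-1}z_n=0$, contradicting $\Lambda z_n\cong\Lambda/\omega_n$. In particular $h\ne0$.

Finally, Agboola and Howard \cite[Theorem A]{AH} proved that the dual of the $\fp$-primary Selmer group of $E$ over $K_\infty$ has $\Lambda$-rank at most one. Hence $(D_\fp/\cH)^\vee$ is torsion. Since $\Lambda/h$ is also torsion, so is $\cM_\fp(K_\infty)^\vee$.
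\end{proof}

\end{document}
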